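# An elementary proof that a two-level dividend policy is optimal in the dual model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Kyprianou and Yamazaki proved that a two-level dividend policy is optimal when the surplus is a spectrally positive Lévy process and each payment carries a fixed cost. We give a short proof based on optional stopping, the strong Markov property and the intermediate value theorem. The idea is to define the candidate value function as a potential of the uncontrolled process. The proof of optimality needs no scale functions, no generator, no Itô formula and no distinction between bounded and unbounded variation. We then deduce the explicit value function and the equations for the two levels.

## 1. Introduction

### The theorem

Let $X$ be a Lévy process with no negative jumps that is not a subordinator, equipped with its usual filtration. Write $\mathbb P_x$ for its law started at $x$, and assume that $\mu=\mathbb E_0X_1$ is finite. Fix a discount rate $q>0$ and a cost $\beta>0$.

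A *strategy* is an adapted, nondecreasing, right-continuous pure jump process $L$ with $L_{0-}=0$. The surplus is $U=X-L$, and ruin occurs at $\sigma=\inf\{t>0:U_t<0\}$. A strategy is *admissible* if no payment exceeds the available funds, that is, if $U_t\ge0$ for $t\le\sigma$. For $x\ge0$ put
$$
v_L(x)=\mathbb E_x\sum_{t\le\sigma:\ \Delta L_t>0}e^{-qt}(\Delta L_t-\beta),\qquad v(x)=\sup_{L\text{ admissible}}v_L(x).
$$
For $0\le a<b$, the *$(a,b)$-policy* brings the surplus down to $a$ whenever it is at least $b$. Denote its value by $v_{a,b}$. We call the pair $(a,b)$ *optimal* if $v_{a,b}(x)=v(x)$ for all $x\ge0$.

**Theorem 1.** *There is an optimal pair $(a,b)$.*

The explicit solution needs some notation. The function $\psi(s)=\log\mathbb E_0e^{-sX_1}$ is finite and convex on $[0,\infty)$, with $\psi(0)=0$ and $\psi(\infty)=\infty$. Let $\Phi>0$ solve $\psi(\Phi)=q$. The scale function $W$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $1/(\psi(s)-q)$ for $s>\Phi$ [7, Theorem 8.1]. Put
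$$
\overline W(x)=\int_0^xW(u)\,du,\qquad Z(x)=1+q\overline W(x),\qquad R(x)=\int_0^xZ(u)\,du-\frac\mu q .
$$
With $\gamma(a,b)=v_{a,b}(a)+b-a-\beta-\mu/q$, define
$$
G(a,b)=\gamma(a,b)Z(b)-R(b),\qquad H(a,b)=q\big[\gamma(a,b)W(b-a)-\overline W(b-a)\big].
$$

**Theorem 2.** *A pair $0\le a<b$ is optimal if and only if*
$$
G(a,b)=0,\qquad H(a,b)\ge0,\qquad\text{and}\quad H(a,b)=0\ \text{ if }a>0.\tag{C}
$$
*There is exactly one such pair. It maximizes $v_{a,b}(a)-a$ over all pairs, and*
$$
v(x)=\frac{R(b)}{Z(b)}\,Z(b-x)-R(b-x),\qquad x\ge0 .
$$

### Previous work

These results are due to Bayraktar, Kyprianou and Yamazaki [2], who write $(c_1^*,c_2^*)$ for the pair. Theorems 1 and 2 contain their main result, Theorem 5.1, together with the existence statement on which it rests, Proposition 4.1. (Numbers refer to the arXiv version.)

To my knowledge, theirs is the only previous proof. It computes $v_{a,b}$ by fluctuation theory, optimizes over both levels, and verifies a quasi-variational inequality. This method is surveyed in [10]. Avanzi, Lau and Wong [1] treat the variant with Poisson decision times, also by scale functions and smooth fit.

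### What is new

The contribution is the proof. We write down one expectation for the uncontrolled process, formula (2) below, and show directly that it is the value function. This changes each step of the argument.

| Step | In [2] | Here |
|---|---|---|
| Candidate | Computed from two-sided exit identities and an overshoot identity from [6] | Defined by (2) |
| Existence of the levels | Two partial derivatives, compactness from scale function asymptotics, and limits at the diagonal | Intermediate value theorem in one variable |
| Waiting gains nothing | Generator inequalities, using smoothness of $W$ [3] and its behaviour at $0$, separately for each type of path variation | The integrand in (2) is nonnegative |
| Paying gains nothing | Log-concavity of $W$ and a case analysis of the second derivative | Comparison of $X$ with $X+h$ |
| Verification | Extended Itô formulas, sketched following [8] | A telescoping sum |

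Three general ideas are borrowed. Representing a value function through the Green kernel is a known method in optimal stopping; see Mordecki and Salminen [9]. Verification by excessive functions and telescoping is as in Christensen [4, Proposition 2.2]. Christensen and Salminen [5] build an excessive candidate from the running maximum and tune a constant by the intermediate value theorem. Their problem has a fixed restart level, and their theorem assumes shape conditions on a representing function. We use no result of these papers, or of [2].

## 2. Proof of Theorem 1

We write $\mathbb E[Y;A]$ for $\mathbb E[Y\mathbf 1_A]$. A term containing $e^{-qT}$ is zero on $\{T=\infty\}$.

Let $\zeta$ be an exponential time of rate $q$, independent of $X$. Then $X_\zeta$ is integrable and $\mathbb E_xX_\zeta=x+\mu/q$.

Let $\tau_y=\inf\{t\ge0:X_t<y\}$. If $X_0=x\ge y$, then $X_{\tau_y}=y$ on $\{\tau_y<\infty\}$, because there are no negative jumps. The martingale $e^{-qt-\Phi X_t}$ is bounded up to $\tau_y$, so optional stopping gives
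$$
\mathbb P_x(\tau_y\le\zeta)=\mathbb E_xe^{-q\tau_y}=e^{-\Phi(x-y)},\qquad x\ge y.\tag{1}
$$
In particular, $\tau_0=0$ almost surely under $\mathbb P_0$.

### Step 1. The candidate

For $b\ge0$ let
$$
B=\{X_\zeta<b\}\cup\{\tau_0\le\zeta\},\qquad m=\mathbb E_b[X_\zeta\mid B].
$$
For $x\ge0$ define
$$
V(x)=\mathbb E_x[X_\zeta-m;\ X_\zeta\ge b,\ \zeta<\tau_0],\qquad D(x)=\mathbb E_x[m-X_\zeta;\ B].\tag{2}
$$
We write $m_b,V_b,D_b$ when the dependence on $b$ matters. Clearly $V(0)=0$ and
$$
V(x)=x+\mu/q-m+D(x).\tag{3}
$$

With $f(z)=q(z-m)\mathbf 1_{\{z\ge b\}}$ we have $V(x)=\mathbb E_x\int_0^{\tau_0}e^{-qt}f(X_t)\,dt$. So the strong Markov property gives, for every stopping time $T$,
$$
V(x)=\mathbb E_x\int_0^{T\wedge\tau_0}e^{-qt}f(X_t)\,dt+\mathbb E_x\big[e^{-qT}V(X_T);\ T\le\tau_0\big].\tag{4}
$$

**Lemma 1.** *We have $D(x)=0$ for $x\ge b$, and $D(x)\ge0$ for $x\ge\max\{m,0\}$. If $D$ is positive somewhere, then $m<b$.*

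*Proof.* For $0\le y\le x$, the strong Markov property at $\tau_y$ and (1) give
$$
D(x)=\mathbb E_x[m-X_\zeta;\ X_\zeta<b,\ \zeta<\tau_y]+e^{-\Phi(x-y)}D(y).
$$
By the choice of $m$, $D(b)=0$. For $y=b$ the event in the expectation is empty, so $D=0$ on $[b,\infty)$. For $x=b$ we obtain
$$
D(y)=e^{\Phi(b-y)}\,\mathbb E_b[X_\zeta-m;\ X_\zeta<b,\ \zeta<\tau_y],\qquad 0\le y\le b.\tag{5}
$$
On this event $y\le X_\zeta<b$. Hence $D(y)\ge0$ if $y\ge m$, and $D\le0$ everywhere if $m\ge b$. ∎

### Step 2. The two levels

**Lemma 2.** *There are $0\le a<b$ such that*
$$
D_b(a)=\max D_b=\beta.\tag{6}
$$

*Proof.* Work under $\mathbb P_0$, and let $I=\inf_{t\le\zeta}X_t$. By (1), $I$ has no atoms. Nor has $X_\zeta$. Indeed, the strong Markov property at $\tau_{-u}$ gives
$$
\mathbb P_0(X_\zeta=z-u)\ge e^{-\Phi u}\,\mathbb P_0(X_\zeta=z)\qquad\text{for all }u>0,
$$
so one atom would produce uncountably many. By translation,
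$$
\begin{aligned}
m_b&=b+\mathbb E_0[X_\zeta\mid X_\zeta<0\text{ or }I<-b],\\
D_b(x)&=\mathbb E_0[m_b-x-X_\zeta;\ X_\zeta<b-x\text{ or }I<-x].
\end{aligned}
$$
Dominated convergence now shows that $D_b(x)$ is jointly continuous in $(b,x)$. So $M(b)=\max_{[0,b]}D_b$ is continuous, and $M(0)=0$.

Since $\tau_0=0$ and paths are right-continuous, $\mathbb P_0(X_\zeta<0)>0$. Therefore
$$
M(b)\ge D_b(0)=m_b-\frac\mu q\ge b-\frac{\mathbb E_0|X_\zeta|}{\mathbb P_0(X_\zeta<0)}-\frac\mu q\longrightarrow\infty\qquad(b\to\infty).
$$
Choose $b$ with $M(b)=\beta$, and let $a$ attain this maximum. Since $D_b=0$ on $[b,\infty)$, we have $a<b$ and (6). ∎

### Step 3. Once $D$ stops rising, it never rises again

**Lemma 3.** *Suppose $0<h\le b-m$, and put $d(x)=V(x+h)-V(x)$. For $0\le y<z$,*
$$
d(z)\le\mathbb E_z[e^{-qS_h}]\,\max\{h,d(y)\},\qquad S_h=\inf\{t\ge0:X_t\le y\text{ or }X_t\ge b-h\}.\tag{7}
$$
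*In particular, $D(y+h)\le D(y)$ implies $D(z+h)\le D(z)$.*

*Proof.* Before $S_h$, both $X$ and $X+h$ lie in $(0,b)$, where $f=0$. Applying (4) to each and subtracting gives
$$
d(z)=\mathbb E_z[e^{-qS_h}d(X_{S_h})].
$$
At time $S_h$ the process is either at $y$ or at a point $x\ge b-h\ge m$. At such a point, $d(x)=h-D(x)\le h$ by (3) and Lemma 1. This proves (7). The last assertion follows because $d(x)-h=D(x+h)-D(x)$. ∎

Now fix any pair $(a,b)$ satisfying (6). By Lemma 1, $m<b$, so $f\ge0$ and $V\ge0$. We claim that
$$
V(x)\ge V(y)+x-y-\beta\quad\text{for }0\le y<x,\qquad\text{with equality if }y=a,\ x\ge b.\tag{8}
$$
By (3), the inequality says that $D(y)-D(x)\le\beta$. The equality case is thus immediate, and for the inequality we may assume $D(x)\le D(y)$.

Take an integer $n$ so large that $h=(x-y)/n\le b-m$. The sequence $D(y+kh)$, $k\ge0$, fails to increase at one of its first $n$ steps. By Lemma 3 it is nonincreasing from then on. It is eventually zero, so $D(x)\ge0$. Hence $D(y)-D(x)\le\max D=\beta$, which proves (8).

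### Step 4. Verification

Let $L$ be admissible. Then $\mathbb E_xL_{t\wedge\sigma}\le\mathbb E_xX_{t\wedge\sigma}\le x+|\mu|t$. Integrating against $qe^{-qt}\,dt$ shows that the expected discounted dividends are finite. If the expected discounted costs are infinite, then $v_L(x)=-\infty$, so we may assume that they are finite. They are finite for the $(a,b)$-policy, since each of its payments is at least $b-a$.

We can therefore list the payment times in $[0,\sigma]$ in increasing order as $T_1,T_2,\dots$, with $T_n=\infty$ if there are fewer than $n$. They satisfy $\sum_n\mathbb E_xe^{-qT_n}<\infty$. Put $\xi_n=\Delta L_{T_n}$ and $Y_n=U_{T_n}$ for $n\ge1$, and put $T_0=0$, $Y_0=x$.

Given the past at time $T_n<\infty$, the process $Y_n+X_{T_n+t}-X_{T_n}$ is a copy of $X$ started at $Y_n\ge0$. If $T_{n+1}<\infty$, this copy stays nonnegative up to time $T_{n+1}-T_n$, when it equals $Y_{n+1}+\xi_{n+1}$. Applying first (4) with $f\ge0$, and then (8), gives
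$$
\begin{aligned}
\mathbb E_x\big[e^{-qT_n}V(Y_n)\big]&\ge\mathbb E_x\big[e^{-qT_{n+1}}V(Y_{n+1}+\xi_{n+1})\big]\\
&\ge\mathbb E_x\big[e^{-qT_{n+1}}\big(V(Y_{n+1})+\xi_{n+1}-\beta\big)\big].
\end{aligned}\tag{9}
$$
Iterating,
$$
V(x)\ge\mathbb E_x\sum_{n=1}^Ne^{-qT_n}(\xi_n-\beta)+\mathbb E_x\big[e^{-qT_N}V(Y_N)\big].
$$
Since $V\ge0$, letting $N\to\infty$ gives $V(x)\ge v_L(x)$ by dominated convergence.

For the $(a,b)$-policy, both inequalities in (9) are equalities. The first is an equality because the surplus stays below $b$ between payments, where $f=0$. The second is the equality case of (8). Also, the remainder term is $V(a)\,\mathbb E_xe^{-qT_N}$, which tends to zero. Thus
$$
v=V_b=v_{a,b}\qquad\text{for every pair satisfying (6).}\tag{10}
$$
Together with Lemma 2, this proves Theorem 1. ∎

## 3. Proof of Theorem 2

It remains to express $V_b$ through $W$, to identify (6) with (C), and to prove uniqueness.

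### The formula

For $r\ge0$ and $s>\Phi$, the martingale $e^{-qt-sX_t}-(\psi(s)-q)\int_0^te^{-qu-sX_u}du$ is bounded up to $\tau_0$ under $\mathbb P_r$. Optional stopping and (1) give
$$
\mathbb E_r\int_0^{\tau_0}e^{-qt-sX_t}dt=\frac{e^{-\Phi r}-e^{-sr}}{\psi(s)-q}.
$$
Uniqueness of Laplace transforms yields the classical identity
$$
\mathbb P_r(X_\zeta\in du,\ \zeta<\tau_0)=q\big[e^{-\Phi r}W(u)-W(u-r)\big]du .
$$
Translate the process in (5) by $-y$ and insert this identity with $r=b-y$. Only $u<r$ contributes, so for every $b>0$ and $0\le y<b$,
$$
D_b(y)=q\int_0^{b-y}(y+u-m_b)W(u)\,du,\qquad D_b'(y)=q\big[\overline W(b-y)-(b-m_b)W(b-y)\big].
$$
At $y=0$ this is the right derivative. Now $V_b'=1+D_b'$ on $[0,b)$, and $V_b(x)=x+\mu/q-m_b$ for $x\ge b$. Integrating,
$$
V_b(x)=(b-m_b)Z(b-x)-R(b-x),\qquad x\ge0 .
$$
Since $V_b(0)=0$, we have $b-m_b=R(b)/Z(b)$. By (10), this gives the stated formula for $v$ whenever (6) holds.

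Next, $\gamma(a,b)=v_{a,b}(b)-\mu/q$ and $R(b)/Z(b)=V_b(b)-\mu/q$. So for every pair,
$$
G(a,b)=Z(b)\big[v_{a,b}(b)-V_b(b)\big],\qquad\text{and}\quad H(a,b)=-D_b'(a)\ \text{ if }G(a,b)=0.\tag{11}
$$

### Conditions (6) and (C) are equivalent

If (6) holds, then $v_{a,b}=V_b$ and $a$ maximizes $D_b$. So (11) gives (C).

Conversely, assume (C). The functions $v_{a,b}$ and $V_b$ agree at $b$ by (11), and both have slope one on $[b,\infty)$. Let $T$ be the entrance time of $X$ into $[b,\infty)$. By the strong Markov property,
$$
v_{a,b}(x)=\mathbb E_x\big[e^{-qT}v_{a,b}(X_T);\ T\le\tau_0\big].\tag{12}
$$
By (4), $V_b$ satisfies the same equation, so the two functions agree everywhere. Hence
$$
D_b(a)=v_{a,b}(a)-v_{a,b}(b)+b-a=\beta,
$$
and $m_b<b$ by Lemma 1.

Let $0\le y<z<b$. Under $\mathbb P_z$, the time $S_h$ is positive for small $h$ and increases as $h\downarrow0$. Dividing (7) by $h$ and letting $h\downarrow0$ therefore gives $V_b'(z)\le\theta\max\{1,V_b'(y)\}$ for some $\theta<1$. Thus
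$$
D_b'(y)\le0\quad\Longrightarrow\quad D_b'(z)<0 .
$$
By (C) and (11), $D_b'(a)\le0$, so $D_b'<0$ on $(a,b)$. If $a>0$, then $D_b'(a)=0$, which forces $D_b'>0$ on $[0,a)$. This proves (6), and shows in addition that
$$
a\text{ is the only maximizer of }D_b,\qquad D_b>0\text{ on }[a,b).\tag{13}
$$

### Uniqueness

Let $(a,b)$ satisfy (6), and let $(a',b')$ be any optimal pair. Then $V_b=v_{a',b'}$, so
$$
D_b(x)=D_b(a')-\beta\qquad\text{for all }x\ge b'.
$$
Taking $x$ large gives $D_b(a')=\beta$, and then taking $x=b'$ gives $D_b(b')=0$. By (13), $a'=a$ and $b'\ge b$.

Suppose $b'>b$. Start at $x\in(b,b')$, and let $T$ be the entrance time into $[b',\infty)$. The integral in (4) is then strictly positive, which contradicts (12) for the pair $(a',b')$. So $(a',b')=(a,b)$. It follows that there is exactly one optimal pair, and that it is the only solution of (6), and hence of (C).

Finally, for an arbitrary pair $(a',b')$, (10), (3) and (6) give
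$$
v_{a',b'}(a')-a'\le V_b(a')-a'\le V_b(a)-a=v_{a,b}(a)-a .\tag{14}
$$
This completes the proof of Theorem 2. ∎

**Remark.** Proposition 5.3 of [2] states uniqueness for the maximizer of $v_{a,b}(a)-a$. When the optimal lower level is $a=0$, that statement must be replaced by the one in Theorem 2. Indeed, $v_{0,b'}(0)=0$ for every $b'$, so all pairs $(0,b')$ are then maximizers, although only one is optimal.

When $a>0$ and the Lévy measure has support $(0,\infty)$, as stated in [2], the maximizer is unique. To see this, note that equality in (14) forces $a'=a$ and equality throughout (9) for the $(a,b')$-policy started at $a$. Suppose $b'\ne b$. With positive probability, $X$ first leaves a small neighbourhood of $a$ by a jump landing strictly between $b$ and $b'$. For $n=0$, this makes the first inequality in (9) strict if $b'>b$. By (13), it makes the second strict if $b'<b$.
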